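# How many lists identify the size of a heterogeneous population?

Claude

*Autonomous unpublished manuscript*

## Abstract

Capture–recapture studies infer the size of a population from the overlap of incomplete lists. If individuals may differ without limit in their chances of being listed, that size is not identified. Existing remedies fix the form of the heterogeneity, constrain the dependence between lists, or place a known floor under the capture probabilities. We determine when it is enough to limit only the *strength* of the heterogeneity. Suppose that the lists are independent given individual characteristics, and that on list $j$ no person is more than $\Gamma_j$ times as likely to be captured as any other. As lists are added, population size becomes identified, uniformly over populations, if and only if $\sum_j 1/\Gamma_j$ diverges. For a common, large $\Gamma$, there is a sharp threshold at $\tfrac12\Gamma\log\Gamma$ lists. Below it, populations whose sizes differ by an unbounded factor can generate the same data, and above it that factor tends to 1. We also find the minimax error with sampled counts, up to constants in the exponent.

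## Introduction

Cases of a disease, people who inject drugs, and victims of a conflict are often counted by linking several incomplete registers.¹ The number on no register must be extrapolated from the overlaps. This is hazardous, because people who are easy to find on one list tend to be easy to find on others, for reasons that are seldom measured.

Huggins and Link showed that populations of different sizes can produce exactly the same distribution of observed data.²˒³ Without further assumptions, lower bounds are available but finite upper bounds are not.⁴˒⁵ The problem since then has been to find how little can be assumed about heterogeneity while still learning the size. Identification holds within some parametric families,⁶ though different families can fit equally well and disagree.³ Other approaches fix or bound an interaction among the lists,⁷⁻⁹ or count only people whose chance of observation exceeds a stated value.¹⁰ The closest quantitative theory concerns the number of unseen species, for which minimax rates are known given a floor under the sampling probabilities.¹¹

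In this article we settle the problem for the assumption customary in sensitivity analysis, a limit on a maximal risk ratio.¹² The unmeasured characteristics may have any distribution and dimension, they may act differently on every list, and no floor need be known. We characterize the limits under which the size becomes identified and find how many lists this takes. To our knowledge neither question has been answered before.

## The problem of heterogeneous capture

Consider $k\ge2$ lists. Each person has a vector $p=(p_1,\dots,p_k)$ of capture probabilities and, given $p$, appears on the lists independently. A *population* is a finite measure $\nu$ on $(0,1]^k$, and its size $N>0$ is its total mass. This formulation includes all latent class and latent trait models.

For a nonempty set $S$ of lists, the expected number of people who appear on every list in $S$ is

$$M_S=\int\prod_{j\in S}p_j\,d\nu .$$

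By inclusion–exclusion, knowing the $M_S$ is the same as knowing the expected count for every observable capture history. We call two populations *indistinguishable* if all their $M_S$ agree.

Fix numbers $\Gamma_j>1$. A population is *admissible* if, for some unknown $b_j\in(0,1]$, every member satisfies

$$b_j/\Gamma_j\le p_j\le b_j,\qquad j=1,\dots,k .$$

Define the ambiguity factor

$$B(\Gamma_1,\dots,\Gamma_k)=\sup N'/N,$$

where the supremum is over indistinguishable admissible populations $\nu$ and $\nu'$. The two need not share the same $b_j$. We write $B_k(\Gamma)$ when every limit equals $\Gamma$.

### Motivating example

Take three lists, with every capture probability either 0.1 or 0.2.

- One population has 8,000 people with no high probability, and 2,000 of each of the three types with exactly two.
- Another has 4,000 of each of the three types with exactly one high probability, and 1,000 people with all three.

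In both we expect 1,800 people on each list, 240 on each pair, and 32 on all three. Yet their sizes are 14,000 and 13,000. Bounded heterogeneity therefore leaves some ambiguity, and the question is how much.

## The multiple-list bound

We account for the lists one at a time, bound the effect of each, and multiply the bounds. The same device has been used to combine epidemiologic biases.¹³ Here every factor is less than 1.

**Result 1**:

Let $\gamma=\min_j\Gamma_j$ and $\tau=\prod_j(\Gamma_j-1)/(\Gamma_j+1)$. Then

$$\frac{1+\tau}{1-\tau}\;\le\;B(\Gamma_1,\dots,\Gamma_k)\;\le\;1+\gamma(\gamma+1)\prod_{j=1}^k\Big(1-\frac1{\Gamma_j}\Big).$$

Consequently, for any infinite sequence of limits, $B(\Gamma_1,\dots,\Gamma_k)\to1$ if and only if $\sum_j1/\Gamma_j=\infty$.

Proofs of all results are in the eAppendix. The bound holds however small the capture probabilities are, so it does not rely on nearly everyone eventually being seen. It is a worst case over data sets. For a particular data set and given $b_j$, the compatible sizes are exactly the solutions of $2^k$ explicit linear inequalities in $N$ (eAppendix 1).

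### Example

With ten lists and $\Gamma=2$, any two sizes compatible with the same expected counts differ by less than 0.6%. With fifteen lists and $\Gamma=3$, they differ by less than 2.8%. With five lists and $\Gamma=10$, they can differ by a factor of more than 2.1.

## The number of lists needed

For large $\Gamma$, Result 1 shows only that the required number of lists lies between order $\Gamma$ and about $2\Gamma\log\Gamma$. Neither end is correct.

**Result 2**:

Let $\Gamma>3$ and $\kappa=k/\Gamma$. Then

$$B_k(\Gamma)-1\;\ge\;\frac{\Gamma}{2\kappa+1}\Big(1-\frac{2+1/\kappa}{\Gamma}\Big)^{k}\qquad\text{if }\kappa\ge1,$$

$$B_k(\Gamma)-1\;\le\;12e^{-\kappa}+4\Gamma e^{8-2\kappa}\qquad\text{if }\kappa\ge4 .$$

In particular, if $\Gamma\to\infty$ and $k/(\Gamma\log\Gamma)\to\alpha$, then

$$B_k(\Gamma)=\Gamma^{1-2\alpha+o(1)}\quad\text{for }0<\alpha<\tfrac12,\qquad\qquad B_k(\Gamma)\to1\quad\text{for }\alpha>\tfrac12 .$$

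The transition takes place in a window of width $O(\Gamma\log\log\Gamma)$. The factor diverges if $\log\Gamma-\log\log\Gamma-2\kappa\to\infty$, and it tends to 1 if $2\kappa-\log\Gamma\to\infty$.

The lower bound comes from a population made of a visible group and a group that is $\Gamma$ times harder to find. Below the threshold, a large hidden group can be removed and its traces reproduced by list-specific differences among those who remain.

Such list-specific differences matter. In the classical model in which each person has one capture probability for all lists,³ $2\sqrt\Gamma\log\Gamma$ lists already suffice (eAppendix 4). That model therefore greatly understates the number needed.

### Example

Let $\Gamma=100$ and $k=100$. Consider a visible group with capture probability 0.03 on every list, together with a group 1.58 times as large whose probability is 0.0003. This population is indistinguishable from an admissible one the size of the visible group alone.

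## Sampling error

We now take the counts for the observable histories to be independent Poisson variables, as is usual in log-linear analyses. Since empty lists carry no information, some minimal coverage is needed.

Let $\mathcal P$ consist of the admissible populations with common limit $\Gamma$, size $N\ge N_0$, and $M_{\{j\}}\ge N/(\Gamma k)$ for every $j$. Let $\varepsilon^*$ be the infimum of the $\varepsilon$ for which some estimator satisfies

$$\Pr\{|\log(\hat N/N)|\le\varepsilon\}\ge0.9\quad\text{throughout }\mathcal P .$$

**Result 3**:

There are absolute constants $c,C>0$ with the following property. For $\Gamma\ge2$ and $N_0\ge16$, put

$$R=\min\Big\{\frac k\Gamma,\ \frac{\log N_0}{\sqrt\Gamma\,\log\log N_0}\Big\}.$$

If $R\ge C\log\Gamma$, then $e^{-21R}\le\varepsilon^*\le e^{-cR}$.

Accuracy is thus limited separately by the number of lists and by the number of people, and more of one cannot make up for too few of the other.

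## Discussion

A limit on the strength of heterogeneity can replace a model for its form, and the results above give the price in lists. Mild heterogeneity leaves little ambiguity with a moderate number of lists. Strong heterogeneity demands far more lists than most studies have, so precise estimates in that setting may rest largely on modeling assumptions.

The criterion in Result 1 and the constant $\tfrac12$ in Result 2 are exact. We have not found the exact value of $B_k(\Gamma)$ for finite $k$, or matching constants in Result 3. The results are worst cases, and a particular table may be much more informative. They also assume correct linkage and no direct dependence between lists, such as arises when one service refers people to another.

## References

1. Hook EB, Regal RR. Capture-recapture methods in epidemiology: methods and limitations. *Epidemiol Rev*. 1995;17:243–264.
2. Huggins R. A note on the difficulties associated with the analysis of capture–recapture experiments with heterogeneous capture probabilities. *Stat Probab Lett*. 2001;54:147–152.
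3. Link WA. Nonidentifiability of population size from capture-recapture data with heterogeneous detection probabilities. *Biometrics*. 2003;59:1123–1130.
4. Chao A. Estimating the population size for capture-recapture data with unequal catchability. *Biometrics*. 1987;43:783–791.
5. Mao CX. On the nonidentifiability of population sizes. *Biometrics*. 2008;64:977–979.
6. Holzmann H, Munk A, Zucchini W. On identifiability in capture–recapture models. *Biometrics*. 2006;62:934–936.
7. Fienberg SE. The multiple recapture census for closed populations and incomplete $2^k$ contingency tables. *Biometrika*. 1972;59:591–603.
8. Aleshin-Guendel S, Sadinle M, Wakefield J. The central role of the identifying assumption in population size estimation. *Biometrics*. 2024;80.
9. Sun J, Van Baelen L, Plettinckx E, Crawford FW. Dependence-robust confidence intervals for capture–recapture surveys. *J Surv Stat Methodol*. 2023;11.
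10. Johndrow JE, Lum K, Manrique-Vallier D. Low-risk population size estimates in the presence of capture heterogeneity. *Biometrika*. 2019;106:197–210.
11. Wu Y, Yang P. Chebyshev polynomials, moment matching, and optimal estimation of the unseen. *Ann Stat*. 2019;47:857–883.
12. Ding P, VanderWeele TJ. Sensitivity analysis without assumptions. *Epidemiology*. 2016;27:368–377.
13. Smith LH, Mathur MB, VanderWeele TJ. Multiple-bias sensitivity analysis using bounds. arXiv:2005.02908; 2020.
14. Linial N, Nisan N. Approximate inclusion-exclusion. *Combinatorica*. 1990;10:349–365.
15. Nisan N, Szegedy M. On the degree of Boolean functions as real polynomials. *Comput Complex*. 1994;4:301–313.

---

# eAppendix

## 1 Preliminaries

Call a polynomial *multi-affine* if it has degree at most 1 in each variable. Let $\nu$ and $\nu'$ be admissible, with endpoints $b_j$ and $b'_j$, and let $\delta=N'-N\ge0$. They are indistinguishable exactly when

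$$\int Q\,d\nu'=\int Q\,d\nu+\delta\,Q(0)\quad\text{for every multi-affine }Q. \tag{1}$$

In that case, for $i\ne j$, the ratio $M_{\{i,j\}}/M_{\{i\}}$ is a weighted mean of $p_j$ in both populations. The two intervals for $p_j$ therefore meet, so $b'_j\ge b_j/\Gamma_j$. Hence

$$p_j\ge\max(b_j,b'_j)/\Gamma_j^2\quad\text{on the support of }\nu'. \tag{2}$$

For a box $\prod_j[a_j,b_j]$ with $a_j=b_j/\Gamma_j$, and a vertex $v$ of that box, set

$$w_v(p)=\prod_{j:\,v_j=a_j}\frac{b_j-p_j}{b_j-a_j}\ \prod_{j:\,v_j=b_j}\frac{p_j-a_j}{b_j-a_j}.$$

Linear interpolation in each coordinate gives, for multi-affine $Q$,

$$Q(p)=\sum_vw_v(p)\,Q(v)\quad\text{for all }p\in\mathbb R^k. \tag{3}$$

This describes the compatible sizes for given endpoints. Let $\mathcal L$ be the linear functional with $\mathcal L(1)=N$ and $\mathcal L(\prod_{j\in S}p_j)=M_S$. Then $N$ is compatible if and only if $\mathcal L(w_v)\ge0$ for every $v$. Necessity holds because $w_v\ge0$ on the box. For sufficiency, put mass $\mathcal L(w_v)$ at $v$ and apply (3).

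We write $T_\ell$ for the Chebyshev polynomial of degree $\ell$, and use three standard facts:

- $|T_\ell|\le1$ on $[-1,1]$.
- $T_\ell(1+y)\ge1+\ell^2y$ for $y\ge0$.
- $\tfrac12\rho^\ell\le T_\ell\big(\tfrac{\Gamma+1}{\Gamma-1}\big)\le\rho^\ell$, where $\rho=\tfrac{\sqrt\Gamma+1}{\sqrt\Gamma-1}$.

## 2 Result 1

### Upper bound

Let $\nu$ and $\nu'$ be indistinguishable. Put $c_j=\max(b_j,b'_j)$. For a set $I$ of lists, define

$$\phi_I(p)=\prod_{j\in I}(1-p_j/c_j),\qquad A_I=\int\phi_I\,d\nu .$$

Each $\phi_I$ is nonnegative on both supports, and $\int\phi_I\,d\nu'=A_I+\delta$ by (1).

We claim that $A_{I\cup\{j\}}\le(1-1/\Gamma_j)A_I$ for $j\notin I$. If $c_j=b_j$, this holds because $p_j/c_j\ge1/\Gamma_j$ on the support of $\nu$. If $c_j=b'_j$, the same inequality on the support of $\nu'$ gives

$$A_{I\cup\{j\}}+\delta\le(1-1/\Gamma_j)(A_I+\delta),$$

and the claim follows since $\delta\ge0$. Therefore

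$$0\le A_I\le N\prod_{j\in I}(1-1/\Gamma_j). \tag{4}$$

Number the lists so that $\Gamma_k=\gamma$, and take $I=\{1,\dots,k-1\}$. By (2),

$$\delta\le\int\phi_{I\cup\{k\}}\,d\nu'\le(1-\gamma^{-2})(A_I+\delta).$$

Hence $\delta\le(\gamma^2-1)A_I$. Now apply (4) and the identity $\gamma^2-1=\gamma(\gamma+1)(1-1/\gamma)$.

### Lower bound

We use the standard splitting of a cube into even and odd vertices. On any admissible box, let $\nu'$ and $\nu$ be the positive and negative parts of the signed measure with mass $w_v(0)$ at $v$. By (3) they satisfy (1) with $N'-N=1$. Moreover,

$$N'+N=\sum_v|w_v(0)|=\prod_j\frac{b_j+a_j}{b_j-a_j}=\frac1\tau .$$

So $N'/N=(1+\tau)/(1-\tau)$.

### The criterion

If $\sum_j1/\Gamma_j=\infty$, the product in the upper bound tends to 0 while $\gamma\le\Gamma_1$. If the sum converges, $\tau=\prod_j\{1-2/(\Gamma_j+1)\}$ has a positive limit. ∎

## 3 Result 2

### Upper bound

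Let $\nu$ and $\nu'$ be indistinguishable, with $k\ge4\Gamma$. Call list $j$ *shifted* if $b'_j\le b_j/2$. Let $m=\lceil2\Gamma\rceil$.

*Case 1: at least $m$ lists are not shifted.* Choose $m$ of them, and let $I$ consist of all the other lists. Keep $c_j$, $\phi$ and $A$ as in Section 2. For each chosen list, $p_j\ge b'_j/\Gamma\ge c_j/(2\Gamma)$ on the support of $\nu'$. Hence

$$\delta\le\int\phi_{\{1,\dots,k\}}\,d\nu'\le\Big(1-\frac1{2\Gamma}\Big)^m(A_I+\delta)\le e^{-1}(A_I+\delta).$$

By (4) and $m\le3\Gamma$,

$$\delta\le\frac{A_I}{e-1}\le\frac{Ne^{3-\kappa}}{e-1}\le12Ne^{-\kappa}.$$

*Case 2: fewer than $m$ lists are not shifted.* The set $J$ of shifted lists then has more than $k-2\Gamma$ members. For $j\in J$, redefine $c_j=(1+1/\Gamma)b_j/2$, the midpoint of the interval for $\nu$. Define $\phi$ and $A$ with these $c_j$. The $A_I$ may now be negative.

On the support of $\nu$,

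$$|1-p_j/c_j|\le\frac{\Gamma-1}{\Gamma+1}\le e^{-2/\Gamma}.$$

On the support of $\nu'$, we have $p_j\le b_j/2\le c_j$, and $p_j\ge c_j/\Gamma^2$ by (2). So there

$$0\le1-p_j/c_j\le1-\Gamma^{-2}.$$

Remove $\lceil\Gamma\rceil$ lists from $J$ to obtain a set $I$, with $|I|\ge k-4\Gamma$. Integrating against $\nu'$ and using (1) gives

$$A_J+\delta\le e^{-1/\Gamma}(A_I+\delta).$$

Therefore

$$(1-e^{-1/\Gamma})\,\delta\le|A_I|+|A_J|\le2Ne^{-2|I|/\Gamma}\le2Ne^{8-2\kappa}.$$

Since $1-e^{-1/\Gamma}\ge1/(2\Gamma)$, we obtain $\delta\le4N\Gamma e^{8-2\kappa}$. The two cases together prove the upper bound.

### Lower bound

Measure probabilities in units of $1/\Gamma$, and use the box $[1,\Gamma]^k$. Let $\mathbf 1=(1,\dots,1)$. If the vertex $v$ has $h$ coordinates equal to $\Gamma$, then

$$w_v(u\mathbf 1)=\frac{(\Gamma-u)^{k-h}(u-1)^h}{(\Gamma-1)^k}.$$

Put

$$x=2+\frac1\kappa,\qquad y=\frac x\Gamma<1,\qquad\delta=\frac{(1-x/\Gamma)^k}{\kappa y}.$$

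Let $\nu'$ have mass 1 at $x\mathbf 1$ and mass $\delta$ at $y\mathbf 1$. It is admissible because $x/y=\Gamma$. Define $\nu$ on the vertices by

$$\nu(v)=w_v(x\mathbf 1)+\delta\{w_v(y\mathbf 1)-w_v(0)\}.$$

By (3), $\nu$ has total mass 1 and the pair satisfies (1). It remains to check that $\nu\ge0$.

The inequality $1-\prod_i(1-t_i)\le\sum_it_i$ for $t_i\in[0,1]$ gives

$$(\Gamma-1)^k\,|w_v(y\mathbf 1)-w_v(0)|=\Gamma^{k-h}\big\{1-(1-y/\Gamma)^{k-h}(1-y)^h\big\}\le\Gamma^{k-h}\,y\,(\kappa+h).$$

Bernoulli's inequality gives

$$(\Gamma-1)^k\,w_v(x\mathbf 1)=\Gamma^{k-h}(1-x/\Gamma)^{k-h}(1+1/\kappa)^h\ge\Gamma^{k-h}(1-x/\Gamma)^k\,\frac{\kappa+h}{\kappa}.$$

The last expression equals $\delta\,\Gamma^{k-h}y(\kappa+h)$, so $\nu(v)\ge0$. Thus $B_k(\Gamma)\ge1+\delta$. This is the stated bound, because $\kappa y=(2\kappa+1)/\Gamma$.

### The threshold

For $1\le\kappa=O(\log\Gamma)$, the lower bound equals $\{1+o(1)\}\,\Gamma e^{-2\kappa-1}/(2\kappa+1)$. Also, $B_k(\Gamma)$ is nonincreasing in $k$, since discarding a list preserves indistinguishability. The limiting statements follow from these two facts and the upper bound. ∎

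## 4 A single capture probability per person

Suppose that $p_1=\dots=p_k=p$ in both populations, with upper endpoints $b$ and $b'$. Then (1) applies to every polynomial in $p$ of degree at most $k$. Put $z=p/\max(b,b')$, $\ell=\lfloor(k-1)/2\rfloor$, and

$$P(z)=\Big\{T_\ell\Big(\frac{\Gamma+1-2\Gamma z}{\Gamma-1}\Big)\Big/T_\ell\Big(\frac{\Gamma+1}{\Gamma-1}\Big)\Big\}^2 .$$

Then $P\ge0$ and $P(0)=1$, so $\delta\le\int P\,d\nu'$. Also $P\le\theta:=4e^{-4\ell/\sqrt\Gamma}$ on $[1/\Gamma,1]$.

If $b'\ge b$, then $\int P\,d\nu'\le\theta N'$. Otherwise, by (2) and (1),

$$\Gamma^{-2}\int P\,d\nu'\le\int zP\,d\nu'=\int zP\,d\nu\le\theta N .$$

In both cases $\delta/N'\le\Gamma^2\theta$. This tends to 0 as $\Gamma\to\infty$ when $k\ge2\sqrt\Gamma\log\Gamma$. ∎

## 5 Result 3

Write $\lambda=\log N_0$, so that $\lambda\ge e$. Because $\lambda\ge R\ge C\log2$, taking $C$ large makes $R$ and $N_0$ as large as we need.

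### Lower bound

Suppose that two members of $\mathcal P$ have data distributions within total variation distance $1/2$. Then $\varepsilon^*\ge\frac12\log(N'/N)$. Otherwise the two success events would be disjoint, each with probability at least 0.9 under its own population.

First take the pair from Section 2 on the box $[1/(\Gamma k),1/k]^k$, scaled so that $N=N_0$. Their data distributions coincide, so

$$\varepsilon^*\ge\Big(\frac{\Gamma-1}{\Gamma+1}\Big)^k\ge e^{-4k/\Gamma}.$$

Next we use Chebyshev moment matching, as in the unseen-species problem.¹¹ Let $L=\lceil2\lambda/\log\lambda\rceil$, which is at least $\sqrt\Gamma$. Let $x_0,\dots,x_L$ be the extremal points of $T_L$, rescaled to $[1/\Gamma,1]$. Let $\omega_i$ be the Lagrange weights for evaluation at 0, so that $\sum_i\omega_i=1$ and $\sum_i\omega_ix_i^n=0$ for $1\le n\le L$. The $\omega_i$ alternate in sign, as do the Chebyshev values at the $x_i$. Hence

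$$H:=\sum_i|\omega_i|=T_L\Big(\frac{\Gamma+1}{\Gamma-1}\Big),\qquad 3\le H\le e^{7L/\sqrt\Gamma}.$$

Place mass $\omega_i$ at $(x_i/k)\mathbf 1$. Let $\nu'$ and $\nu$ be the positive and negative parts, scaled by a common factor so that $N=N_0$. Both lie in $\mathcal P$, and $N'/N=(H+1)/(H-1)\le2$.

Their $M_S$ agree for $1\le|S|\le L$, and otherwise differ by at most $2N_0k^{-|S|}$. Each $M_S$ enters the inclusion–exclusion formulas of at most $2^{|S|}$ histories. Poisson laws with means $s$ and $t$ are within total variation distance $|s-t|$. The data distributions are therefore within

$$\sum_{n>L}\binom kn\,2^n\cdot2N_0k^{-n}\le2N_0\sum_{n>L}\frac{2^n}{n!}=N_0^{-1+o(1)}$$

of each other. It follows that

$$\varepsilon^*\ge1/H\ge\exp\{-21\lambda/(\sqrt\Gamma\log\lambda)\}.$$

The two bounds together give $\varepsilon^*\ge e^{-21R}$.

### Upper bound

**Parameters.** Set

$$r=\lfloor R/500\rfloor,\qquad g=\lceil2\Gamma\rceil,\qquad\ell=\lceil\sqrt{g/2}\,\rceil,\qquad K=2rg+1,$$

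$$D=2\ell r,\qquad\beta=\frac1{4\Gamma K},\qquad\Lambda=(2K/\beta)^D .$$

Then $K\le6r\Gamma\le k$ and $D\le4r\sqrt\Gamma$. Since $\Gamma\le\lambda^2$ and $r\le\lambda$, we have $2K/\beta\le288\lambda^8\le\lambda^{14}$. Hence

$$\Lambda\le\exp(56\,r\sqrt\Gamma\log\lambda)\le N_0^{1/8}. \tag{5}$$

**Merging lists.** Form $K$ disjoint groups of $\lfloor k/K\rfloor$ lists, and replace each group $G$ by its union. The merged lists are conditionally independent, with capture probabilities $1-\prod_{j\in G}(1-p_j)$.

The function $s\mapsto1-\prod_{j\in G}(1-sb_j)$ is concave on $[0,1]$ and vanishes at 0. So a merged list again obeys the limit $\Gamma$, with upper endpoint $1-\prod_{j\in G}(1-b_j)$. Because $b_j\ge1/(\Gamma k)$, this endpoint is at least $1-e^{-1/(2\Gamma K)}\ge\beta$. From here on, $p_j$, $b_j$ and $M_S$ refer to the merged lists.

**The estimator.** Let $\hat M_S$ be the observed number of people on every list in $S$. Call a member of $\mathcal P$ *consistent* if its size and moments satisfy

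$$|\hat M_S-M_S|\le NN_0^{-1/4}\quad\text{for }1\le|S|\le D+1 .$$

Let $\hat N$ be the infimum of the sizes of consistent populations, or $N_0$ if there are none.

Each $\hat M_S$ is Poisson with variance at most $N$, and there are at most $(K+1)^{D+1}\le\Lambda^2$ sets $S$. By Chebyshev's inequality and (5), the true population is consistent with probability at least $1-\Lambda^2N_0^{-1/2}\ge0.9$.

It suffices to compare two consistent populations with $N'\ge N$. Their moments of orders 1 to $D+1$ differ by at most $\eta N'$, where $\eta=2N_0^{-1/4}$.

**A polynomial of low degree.** We use the Chebyshev approximation of the OR function.¹⁴˒¹⁵ Let $P$ be the multi-affine polynomial that agrees on $\{0,1\}^g$ with

$$\Big\{T_\ell\Big(\frac{g+1-2\sum_iz_i}{g-1}\Big)\Big/T_\ell\Big(\frac{g+1}{g-1}\Big)\Big\}^2 .$$

It has degree at most $2\ell$. The denominator is at least 2, so $P$ equals 1 at the origin and lies in $[0,\frac14]$ at every other vertex. For $z\in[0,1]^g$, $P(z)$ is the mean of $P$ at independent Bernoulli$(z_i)$ variables. Thus $0\le P\le1$ on $[0,1]^g$, and

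$$P\le\tfrac14+\tfrac34e^{-2}<e^{-1}\quad\text{on }[1/\Gamma,1]^g .$$

One of the two populations has the weakly larger upper endpoint on at least $rg$ of the first $2rg$ lists. Call it the *upper* population. Split $rg$ such lists into $r$ blocks of size $g$, put $z_j=p_j/\max(b_j,b'_j)$, and let $Q$ be the product of $P$ over the blocks. Then:

- $Q$ is multi-affine, has degree at most $D$, and does not involve $p_K$.
- $Q(0)=1$, and $Q\ge0$ on both supports.
- $Q\le e^{-r}$ on the support of the upper population.

By inclusion–exclusion over vertex values, the coefficient of $\prod_{j\in S}z_j$ in $Q$ is at most $2^{|S|}$ in absolute value. There are at most $K^D$ monomials, and every endpoint is at least $\beta$. So the absolute coefficients of $Q$, as a polynomial in $p$, sum to at most $\Lambda$.

**Comparison.** With $\delta=N'-N$, it follows that

$$\delta\le\int Q\,d\nu'+\Lambda\eta N',\qquad\int p_KQ\,d\nu'\le\int p_KQ\,d\nu+\Lambda\eta N' .$$

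If $\nu'$ is the upper population, then $\int Q\,d\nu'\le e^{-r}N'$. If $\nu$ is the upper population, we use $\beta/\Gamma\le p_K\le1$ in the second inequality to get

$$\int Q\,d\nu'\le(\Gamma/\beta)(e^{-r}+\Lambda\eta)N' .$$

By (5), $\Lambda\eta\le2N_0^{-1/8}\le2e^{-r}$. In either case,

$$\frac{\delta}{N'}\le\frac{2\Gamma}{\beta}\,(e^{-r}+\Lambda\eta)\le144\,r\,\Gamma^3e^{-r}.$$

When $R\ge C\log\Gamma$ with $C$ large enough, the right side is at most $\min(e^{-r/2},\tfrac12)$. Hence $\log(N'/N)\le2e^{-r/2}\le e^{-cR}$ for an absolute constant $c>0$. ∎
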